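\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ZZ}{\mathrm{Z}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\GEN}[1]{\left\langle #1\right\rangle}
\newcommand{\qand}{\quad\text{and}\quad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}

\title{On tensor factorizations of modular group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{group algebras, tensor factors, modular isomorphism problem}
\subjclass[2020]{16S34, 20C05, 16L30}

\begin{document}

\begin{abstract}
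Let $G$ be a finite $p$-group and $k$ any field of characteristic $p$. We show that every factorization of $kG$ as a tensor product of algebras is induced by a direct decomposition of $G$. This settles a question of Carlson and Kov\'acs, and it reduces the modular isomorphism problem to directly indecomposable groups.
\end{abstract}

\maketitle

A direct decomposition $G=H\times K$ of a group gives a factorization $kG=kH\otimes_k kK$ of its group algebra over a field $k$. This paper is about the converse. The converse fails for semisimple group algebras, where a tensor factor need not even be a group algebra \cite{GLdRS26}. We show that it holds without exception in the modular case, where $G$ is a finite $p$-group and $k$ has characteristic $p$.

The problem goes back to J.~F.~Carlson and L.~G.~Kov\'acs, who solved it for abelian groups.

\begin{theorem}\cite[Theorem 2.2]{CK95}\label{CK}
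Suppose that $G$ is a finite abelian $p$-group, $k$ is a field of characteristic $p$ and $kG=\bigotimes_{i=1}^n A_i$. Then $G=\prod_{i=1}^n G_i$ for subgroups $G_i$ satisfying $A_i\cong kG_i$ and $kG=A_i\otimes\bigl(\bigotimes_{j\neq i}kG_j\bigr)$ for all $i$.
\end{theorem}

Garc\'{\i}a-Lucas, del R\'{\i}o and Sakurai \cite{GLdRS26} treated arbitrary finite $p$-groups under two restrictions: the field is $\F_p$ and one factor is commutative. They proved that if $\F_pG=B\otimes C$ with $B$ commutative, then $G=H\times K$ with $B\cong\F_pH$ and $C\cong\F_pK$. They asked whether the field can be arbitrary, and whether $B$ is still a group algebra when it is not commutative. More recently, Sakurai \cite{Sak26} showed that a finite-dimensional split local algebra has, up to order and isomorphism, only one factorization into tensor indecomposable algebras. The characteristic zero precursor of this is due to Horst \cite{Hor87}. Sakurai's theorem applies to $kG$, but it does not say what the factors are.

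Our main result removes both restrictions of \cite{GLdRS26} and extends both conclusions of Theorem~\ref{CK} to all finite $p$-groups.

\begin{theorem}\label{main}
Let $G$ be a finite $p$-group, let $k$ be a field of characteristic $p$, and suppose that $kG=\bigotimes_{i=1}^n A_i$ for subalgebras $A_1,\dots,A_n$. Then there are a direct decomposition $G=\prod_{i=1}^n G_i$ and a unit $u$ of $kG$ such that, for every $i$,
\begin{enumerate}
\item\label{main1} the natural projection $kG\to kG_i$ restricts to an isomorphism $A_i\to kG_i$;
\item\label{main2} $kG=(u^{-1}A_iu)\otimes\bigl(\bigotimes_{j\neq i}kG_j\bigr)$.
\end{enumerate}
\end{theorem}

In particular, some automorphism of $kG$ maps every $A_i$ onto $kG_i$. The unit $u$ has no effect when $G$ is abelian, but an example at the end of the paper shows that it is needed in general.

Carlson and Kov\'acs raised the following question.

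\begin{question}\cite[Section 5]{CK95}\label{CKQuestion}
Can $kG$ have a nontrivial tensor factorization when $G$ is a directly indecomposable finite $p$-group and $k$ has characteristic $p$?
\end{question}

They showed that it cannot for the nonabelian groups of order $8$. In \cite{GLdRS26} the same was proved over $\F_p$ for groups with at most three generators and for groups whose derived subgroup is cyclic. Theorem~\ref{main} immediately gives the complete answer.

\begin{corollary}\label{indecomposable}
Let $k$ be a field of characteristic $p$. A finite $p$-group $G$ is directly indecomposable if and only if $kG$ is not a tensor product of two proper subalgebras.
\end{corollary}

The modular isomorphism problem asks whether $G$ is determined by $kG$, that is, whether $kG\cong kH$ forces $G\cong H$. There are counterexamples for $p=2$ \cite{GLMdR22}. It is known that one may discard elementary abelian direct factors \cite{MSS23}, and indeed all abelian direct factors (\cite{GL24} over $\F_p$, and \cite{Sak26} over every field). Sakurai also proved that a common direct factor of $G$ and $H$ can be cancelled. We reduce the problem all the way to indecomposable groups.

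\begin{corollary}\label{MIP}
Let $k$ be a field of characteristic $p$, and let $G=\prod_{i=1}^mG_i$ and $H=\prod_{j=1}^nH_j$ be products of nontrivial directly indecomposable finite $p$-groups. Then $kG\cong kH$ if and only if $m=n$ and, after reordering, $kG_i\cong kH_i$ for all $i$. Consequently, $G$ is determined by $kG$ if and only if each $G_i$ is determined by $kG_i$.
\end{corollary}

We also extend Theorem~\ref{main}(\ref{main1}) to local coefficient rings such as $\mathbb Z_p$ and $\mathbb Z/p^m\mathbb Z$, and we show that local tensor factors of group algebras of arbitrary finite groups in characteristic $p$ are group algebras (Corollaries~\ref{rings} and~\ref{finite}).

The main idea of the proof is to use the conjugation action. After a change of group basis, the two factors of $kG=B\otimes C$ are stable under conjugation by $G$, and they are permutation modules. Counting orbits then shows that $G$ is a central product, which we refine to a direct product. As in \cite{Sak26}, we detect surjectivity modulo the square of the radical and finish by comparing dimensions. The proof does not depend on Theorem~\ref{CK} or on the results of \cite{GLdRS26,Sak26}.

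\bigskip

Let us fix the notation. From now on $k$ is a field of characteristic $p$ and $G$ is a finite $p$-group. Algebras over $k$ are finite-dimensional, subalgebras and homomorphisms are unital, and $[a,b]=ab-ba$. We write $A=\bigotimes_i A_i$ if the $A_i$ are subalgebras of $A$ which commute with one another and multiplication induces an isomorphism from their tensor product to $A$. The center of a group or algebra is denoted by $\ZZ(-)$. If $A=B\otimes C$, then $\ZZ(A)=\ZZ(B)\otimes\ZZ(C)$, and the centralizer of $B$ in $A$ is $\ZZ(B)\otimes C$.

Let $\varepsilon\colon kG\to k$ be the augmentation map. For a subalgebra $A$ of $kG$, put $I(A)=A\cap\ker\varepsilon$ and $V(A)=1+I(A)$. The ideal $I(A)$ is nilpotent, so $V(A)$ is a group. Nilpotency also gives the following criterion for a subalgebra $B$ of $A$:
\begin{equation}\label{generation}
I(B)+I(A)^2=I(A)\quad\Longrightarrow\quad B=A.
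\end{equation}
For a subgroup $H$ of $G$ we write $I(H)=I(kH)$. Set
$$T=I(G)/I(G)^2 \qand \overline v=v-1+I(G)^2\quad\text{for } v\in V(kG).$$
The map $v\mapsto\overline v$ is a group homomorphism $V(kG)\to T$, and it induces an isomorphism $k\otimes_{\F_p}G/\Phi(G)\cong T$, where $\Phi(G)$ is the Frattini subgroup (see \cite[Proposition III.1.15]{Seh78}). We denote by $T_A$ and $T_H$ the images of $I(A)$ and $I(H)$ in $T$. A group homomorphism $f\colon G\to V(kG)$ extends to an algebra endomorphism of $kG$. It therefore induces a linear endomorphism $\overline f$ of $T$, with $\overline f(\overline g)=\overline{f(g)}$.

Given a factorization $kG=B\otimes C$, we always denote by $\beta$ and $\gamma$ the algebra endomorphisms of $kG$ defined by
$$\beta(bc)=\varepsilon(c)b \qand \gamma(bc)=\varepsilon(b)c \qquad (b\in B,\ c\in C).$$
They are idempotent, with images $B$ and $C$. Since $I(G)=I(B)\oplus I(C)\oplus I(B)I(C)$, we have $T=T_B\oplus T_C$, and $\overline\beta$ and $\overline\gamma$ are the two projections. Thus
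\begin{equation}\label{sum}
\overline\beta+\overline\gamma=\id_T.
\end{equation}

Finally, let $\Br\colon\ZZ(kG)\to k\ZZ(G)$ be the Brauer homomorphism. This is the algebra homomorphism which fixes the elements of $\ZZ(G)$ and annihilates the noncentral class sums. The first lemma collects two known facts about it.

\begin{lemma}\label{center}
Let $Z=\ZZ(G)$.
\begin{enumerate}[(a)]
\item\label{center1} If $v\in V(\ZZ(kG))$, then $\overline v=\overline{\Br(v)}\in T_Z$.
\item\label{center2} There is a group homomorphism $r\colon V(\ZZ(kG))\to Z$ which is the identity on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{center1} Conjugate elements of $G$ are congruent modulo $I(G)^2$, and the size of a noncentral class is divisible by $p$. So every noncentral class sum lies in $I(G)^2$.

\ref{center2} The $p^i$-th power of an element of $kZ$ is a linear combination of $p^i$-th powers of elements of $Z$. Hence $Z$ is a pure subgroup of the abelian $p$-group $V(kZ)$. A pure subgroup of bounded exponent is a direct factor \cite[Theorem~7]{Kap69}. Now compose $\Br$ with a projection $V(kZ)\to Z$.
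\end{proof}

The next lemma is a group algebra version of the theorem of Adney and Yen \cite{AY65} on central automorphisms of groups without abelian direct factors. Related arguments with power maps appear in \cite{GL24,GLdRS26}.

\begin{lemma}\label{nilpotent}
Let $G=G_0\times E$, where $G_0$ has no nontrivial abelian direct factor. If $f\colon G\to V(\ZZ(kG))$ is a group homomorphism with $f(E)=1$, then $\overline f$ is nilpotent.
\end{lemma}

\begin{proof}
Let $\pi\colon kG\to kG_0$ be the natural projection. Then $\overline f=\overline f\,\overline\pi$, so it suffices to show that $\overline\pi\,\overline f$ is nilpotent on $T_{G_0}\cong I(G_0)/I(G_0)^2$. As $\pi f$ maps $G_0$ into $V(\ZZ(kG_0))$, we may assume that $G=G_0$. By Lemma~\ref{center}\ref{center1} we may also replace $f$ by $\Br\circ f$. So we assume that $f(G)\subseteq V(kZ)$, where $Z=\ZZ(G)$.

For $i\geq0$, let $U_i$ be the span of the vectors $\overline g$ with $g\in G$ and $g^{p^i}\in G'$. Then $U_0=0$, and $U_i=T$ for large $i$. We prove that $\overline f(U_i)\subseteq U_{i-1}$ for $i\geq1$.

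Suppose that $g^{p^i}\in G'$, and put $\Omega=\{z\in Z:z^{p^i}=1\}$. Since $V(kZ)$ is abelian, $(f(g)-1)^{p^i}=0$. Now $\bigl(\sum_z\lambda_zz\bigr)^{p^i}=\sum_z\lambda_z^{p^i}z^{p^i}$ vanishes exactly when the $\lambda_z$ add up to zero on each coset of $\Omega$ in $Z$. Therefore $f(g)-1\in I(\Omega)kZ$, and so $\overline{f(g)}\in T_\Omega$.

It remains to see that $\overline z\in U_{i-1}$ for $z\in\Omega$. Write $G/G'$ as a direct product of cyclic groups $\GEN{g_jG'}$, and let $zG'=\prod_jg_j^{n_j}G'$. Suppose that $p\nmid n_j$ for some $j$ such that $g_jG'$ has order at least $p^i$. Then the projection $G\to\GEN{g_jG'}$ maps the central subgroup $\GEN z$ isomorphically onto $\GEN{g_jG'}$. This makes $\GEN z$ a nontrivial direct factor of $G$, contrary to the hypothesis. Hence $\overline z=\sum_jn_j\overline{g_j}\in U_{i-1}$.
\end{proof}

We come to the key step. We use the Krull--Schmidt theorem in its exchange form \cite[Section~12]{AF92}: if a module of finite length is a direct sum of indecomposable submodules, then each of its direct summands has a complement which is the sum of some of these submodules.

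\begin{proposition}\label{central}
Suppose that $kG=B\otimes C$ and that $g=\beta(g)\gamma(g)$ for every $g\in G$. Consider the subgroups
$$N=\{g\in G:\gamma(g)\in\ZZ(C)\}\qand M=\{g\in G:\beta(g)\in\ZZ(B)\}.$$
Then $N$ and $M$ commute elementwise, $N\cap M=\ZZ(G)$, and $G=NM$.
\end{proposition}

\begin{proof}
By the hypothesis, $N\subseteq B\otimes\ZZ(C)$ and $M\subseteq\ZZ(B)\otimes C$. So $N$ and $M$ commute, and $N\cap M\subseteq\ZZ(G)$. The reverse inclusion holds because $\beta$ and $\gamma$ map $kG$ onto $B$ and $C$.

Let $G$ act on $kG$ by conjugation. An element $g$ acts on $B$ as conjugation by $\beta(g)$, and on $C$ as conjugation by $\gamma(g)$. It follows that $B$ and $C$ are submodules and that $\beta$ and $\gamma$ are $G$-equivariant. Since $\beta(G)$ spans $B$ and $\gamma(G)$ spans $C$, the spaces of fixed points are
$$B^G=\ZZ(B)\qand C^G=\ZZ(C).$$

The module $kG$ is the direct sum of the spans of the conjugacy classes of $G$. Each of these spans has a one-dimensional space of fixed points, so it is indecomposable, because $G$ is a $p$-group. Moreover $\ker\beta$ is a direct summand of $kG$, with complement $B$. By the exchange property, there is a union $X$ of conjugacy classes such that $kG=kX\oplus\ker\beta$, where $kX$ is the span of $X$. Thus $\beta$ restricts to a module isomorphism $kX\to B$. In the same way, $\gamma$ restricts to a module isomorphism $kY\to C$ for some union $Y$ of conjugacy classes.

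The products $\beta(x)\gamma(y)$ with $(x,y)\in X\times Y$ form a basis of $kG$, and $G$ permutes this basis as it permutes $X\times Y$. In a permutation module, the dimension of the space of fixed points is the number of orbits. Hence
$$|(X\times Y)/G|=\dim\ZZ(kG)=\dim\ZZ(B)\,\dim\ZZ(C)=|X/G|\,|Y/G|.$$
This forces $G$ to act transitively on the product of any class in $X$ with any class in $Y$.

Fix $x\in X$. By the last paragraph, the centralizer $\CC_G(x)$ has the same orbits on $Y$ as $G$ does. So the two groups have the same fixed points on $C\cong kY$. Since $\gamma(x)$ is fixed by $\CC_G(x)$, we obtain $\gamma(x)\in C^G=\ZZ(C)$. This proves that $X\subseteq N$.

For $x\in X$, Lemma~\ref{center}\ref{center1} now gives
$$\overline{\beta(x)}=\overline x-\overline{\gamma(x)}\in T_N+T_{\ZZ(G)}=T_N.$$
These vectors span $T_B$, because $\beta(X)$ spans $B$. Therefore $T_B\subseteq T_N$, and by symmetry $T_C\subseteq T_M$. Hence $T_{NM}=T$, and $G=NM$ by \eqref{generation}.
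\end{proof}

The following proposition is the case of two factors. The change of group basis in its proof reflects the link, studied in \cite{CK95}, between factorizations of the algebra and of the regular module. The expansion of a determinant at the end is the classical argument for multiple exchange between two bases of a vector space (compare \cite{Gre73}).

\begin{proposition}\label{two}
If $kG=B\otimes C$, then there is a decomposition $G=H\times K$ such that the natural projections $kG\to kH$ and $kG\to kK$ restrict to isomorphisms $B\to kH$ and $C\to kK$.
\end{proposition}

\begin{proof}
It suffices to find a decomposition $G=H\times K$ with
\begin{equation}\label{transversal}
T=T_B+T_K=T_H+T_C.
\end{equation}
Indeed, let $\pi\colon kG\to kH$ be the projection. Applying $\pi$ to $I(G)=I(B)+I(K)+I(G)^2$ gives $I(H)=\pi(I(B))+I(H)^2$, so $\pi(B)=kH$ by \eqref{generation}. Likewise $C$ projects onto $kK$. Both surjections are bijective, because $\dim B\,\dim C=|H|\,|K|$.

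We first change the group basis. As $B$ and $C$ commute, $\theta(g)=\beta(g)\gamma(g)$ defines a group homomorphism $G\to V(kG)$. By \eqref{sum} we have $\overline\theta=\id_T$, so by \eqref{generation} $\theta$ extends to an automorphism of $kG$. Thus $\theta(G)$ is a group basis of $kG$, and $\theta$ does not change the image in $T$ of any subgroup. We may therefore replace $G$ by $\theta(G)$ when proving \eqref{transversal}. Since $\beta\theta=\beta$ and $\gamma\theta=\gamma$, the new group basis satisfies the hypothesis of Proposition~\ref{central}. Let $N$ and $M$ be as in that proposition, and put $Z=\ZZ(G)$.

Next we turn the central product $G=NM$ into a direct product. Both $\gamma(N)$ and $\beta(M)$ lie in $V(\ZZ(kG))$. With $r$ as in Lemma~\ref{center}\ref{center2}, we get homomorphisms
$$\rho=r\gamma\colon N\to Z\qand\sigma=r\beta\colon M\to Z,$$
and $\sigma(z)\rho(z)=r(z)=z$ for all $z\in Z$. Fitting's lemma gives $Z=Z_1\times Z_2$, where both factors are $\rho$-invariant, and $\rho$ is nilpotent on $Z_1$ and bijective on $Z_2$. Then both factors are $\sigma$-invariant too, and $\sigma$ is bijective on $Z_1$. Put $N_1=\rho^{-1}(Z_1)$ and $M_1=\sigma^{-1}(Z_2)$.

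The composite of $\rho$ with the projection $Z\to Z_2$ has kernel $N_1$ and is bijective on $Z_2$. Hence $N=N_1\times Z_2$ and $N_1\cap Z=Z_1$. Similarly, $M=M_1\times Z_1$ and $M_1\cap Z=Z_2$. It follows that $N_1M_1=NM=G$. Since $N\cap M=Z$, we also have $N_1\cap M_1=Z_1\cap Z_2=1$. Thus $G=N_1\times M_1$. Splitting off maximal abelian direct factors of $N_1$ and $M_1$, we obtain
$$G=H_0\times K_0\times E,\qquad H_0\subseteq N,\quad K_0\subseteq M,$$
where $E$ is abelian and neither $H_0$ nor $K_0$ has a nontrivial abelian direct factor. By the Krull--Remak--Schmidt theorem, $H_0\times K_0$ has none either.

It remains to distribute the cyclic factors of $E$. Define a homomorphism $f\colon G\to V(\ZZ(kG))$ by
$$f(hye)=\gamma(h)\beta(y)\qquad(h\in H_0,\ y\in K_0,\ e\in E).$$
By Lemma~\ref{nilpotent}, the map $\id_T-\overline f$ is invertible. Take minimal generating sets $\{h_i\}$ of $H_0$ and $\{y_j\}$ of $K_0$, and write $E=\GEN{e_1}\times\dots\times\GEN{e_t}$ with all $e_l\neq1$. The vectors $\overline{h_i}$, $\overline{y_j}$, $\overline{e_l}$ form a basis of $T$. By \eqref{sum}, $\id_T-\overline f$ sends them to
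$$\overline\beta(\overline{h_i}),\qquad\overline\gamma(\overline{y_j}),\qquad\overline\beta(\overline{e_l})+\overline\gamma(\overline{e_l}),$$
respectively. Expand the determinant of this new basis by linearity in each of its last $t$ vectors. At least one of the $2^t$ terms is nonzero. So there is a subset $S$ of $\{1,\dots,t\}$ for which
$$\overline\beta(\overline{h_i}),\qquad\overline\beta(\overline{e_l})\ \ (l\in S),\qquad\overline\gamma(\overline{y_j}),\qquad\overline\gamma(\overline{e_l})\ \ (l\notin S)$$
is a basis of $T=T_B\oplus T_C$. The first two families lie in $T_B$ and the last two lie in $T_C$, so they span these subspaces. Let
$$H=H_0\times\GEN{e_l:l\in S}\qand K=K_0\times\GEN{e_l:l\notin S}.$$
Then $G=H\times K$, $\overline\beta(T_H)=T_B$ and $\overline\gamma(T_K)=T_C$. Since $\ker\overline\beta=T_C$ and $\ker\overline\gamma=T_B$, this is \eqref{transversal}.
\end{proof}

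To construct the unit in Theorem~\ref{main} we need one more lemma, which does not involve groups. Its proof uses the gauge-fixing method of deformation theory.

\begin{lemma}\label{gauge}
Let $D$ and $F$ be $k$-algebras, and let $J$ be a nilpotent ideal of $F$. Let $\varphi\colon D\to D\otimes F$ be an algebra homomorphism with $\varphi(d)-d\otimes1\in D\otimes J$ for all $d\in D$. Suppose that the centralizer of $\varphi(D)$ in $D\otimes F$ has dimension $\dim\ZZ(D)\,\dim F$. Then $v^{-1}\varphi(D)v\subseteq D\otimes\ZZ(F)$ for some $v\in1+D\otimes J$.
\end{lemma}

\begin{proof}
We identify the linear maps $D\to D\otimes F$ with the elements of $\End_k(D)\otimes F$. Let $\mathcal I\subseteq\End_k(D)$ be the space of inner derivations, which has dimension $\dim D-\dim\ZZ(D)$. Choose a linear complement $W$ of $\mathcal I$, and let $P$ be the projection of $\End_k(D)\otimes F$ onto $\mathcal I\otimes F$ along $W\otimes F$. For $a\in D\otimes F$, let $\ad a$ be the map $d\mapsto[d\otimes1,a]$. Then $\ad$ maps $D\otimes J^m$ onto $\mathcal I\otimes J^m$ for every $m\geq0$, where $J^0=F$. Define $\psi\in\End_k(D)\otimes J$ by $\psi(d)=\varphi(d)-d\otimes1$.

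Suppose that $P\psi\in\mathcal I\otimes J^m$ with $m\geq1$, and write $P\psi=\ad a$ with $a\in D\otimes J^m$. Then
$$(1+a)\varphi(d)(1+a)^{-1}\equiv\varphi(d)-[d\otimes1,a]\pmod{D\otimes J^{m+1}}.$$
So this conjugation preserves the hypotheses and moves $P\psi$ into $\mathcal I\otimes J^{m+1}$. After finitely many such steps we may assume that $P\psi=0$, that is, $\psi\in W\otimes F$.

For $a\in D\otimes F$, let $\delta(a)$ be the map $d\mapsto[\varphi(d),a]$. The kernel of $\delta$ is the centralizer of $\varphi(D)$. If $a\in D\otimes J^m$ with $m\geq0$, then $P\delta(a)\equiv\ad a$ modulo $\mathcal I\otimes J^{m+1}$. As $J$ is nilpotent, $P\delta$ maps $D\otimes F$ onto $\mathcal I\otimes F$. Hence $\ker P\delta$ has dimension $\dim\ZZ(D)\,\dim F$, and the hypothesis gives $\ker P\delta=\ker\delta$.

Write $\psi=\sum_sw_s\otimes x_s$ with $w_s\in W$ and $x_s\in F$. For every $x\in F$,
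$$\delta(1\otimes x)=\sum_sw_s\otimes[x_s,x]\in W\otimes F,$$
so $1\otimes x\in\ker P\delta=\ker\delta$. Thus $\varphi(D)$ commutes with $1\otimes F$, which means that $\varphi(D)\subseteq D\otimes\ZZ(F)$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
We obtain (\ref{main1}) by induction on $n$, the case $n=1$ being trivial. Apply Proposition~\ref{two} to $B=A_1$ and $C=\bigotimes_{i\geq2}A_i$. We get $G=G_1\times K$, where $A_1$ projects isomorphically onto $kG_1$ and the projection $\pi\colon kG\to kK$ is bijective on $C$. Then $kK=\bigotimes_{i\geq2}\pi(A_i)$. The induction hypothesis, applied to this factorization, gives $K=\prod_{i\geq2}G_i$ as required.

For (\ref{main2}), let $\pi_i\colon kG\to kG_i$ be the projection and put $\widehat G_i=\prod_{j\neq i}G_j$. Conjugating all the $A_i$ by one unit preserves (\ref{main1}). We show by induction on $m$ that, after such a conjugation, $A_i$ commutes with $\widehat G_i$ for all $i\leq m$. Suppose that this holds for all $i<m$, and let
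$$L=\ZZ(kG_1)\otimes\dots\otimes\ZZ(kG_{m-1})\otimes kG_m\otimes\dots\otimes kG_n.$$
For $i<m$ we have $A_i\subseteq kG_i\otimes\ZZ(k\widehat G_i)$, so $L$ centralizes $A_i$. Thus $L$ is contained in the centralizer of $A_1\cdots A_{m-1}$. By (\ref{main1}) this centralizer has the same dimension as $L$, and therefore
\begin{equation}\label{L}
L=\ZZ(A_1)\otimes\dots\otimes\ZZ(A_{m-1})\otimes A_m\otimes\dots\otimes A_n.
\end{equation}

Write $L=D\otimes F$, where $D=kG_m$ and $F$ is the product of the other factors in the definition of $L$. The inverse of $\pi_m|_{A_m}$ is a homomorphism $\varphi\colon D\to L$ with image $A_m$, and $\varphi(d)-d\in L\cap\ker\pi_m=D\otimes I(F)$. By \eqref{L}, the centralizer of $A_m$ in $L$ has dimension $\dim\ZZ(D)\,\dim F$. Lemma~\ref{gauge}, with $J=I(F)$, provides a unit $v$ of $L$ such that
$$v^{-1}A_mv\subseteq D\otimes\ZZ(F)=kG_m\otimes\ZZ(k\widehat G_m).$$
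So $v^{-1}A_mv$ commutes with $\widehat G_m$. Since $v\in L$, conjugation by $v$ does not move $A_1,\dots,A_{m-1}$. This completes the induction.

We may now assume that every $A_i$ commutes with $\widehat G_i$, so that multiplication is an algebra homomorphism $A_i\otimes k\widehat G_i\to kG$. From $\pi_i(A_i)=kG_i$ and $\ker\pi_i=I(\widehat G_i)kG$ we get $I(G)=I(A_i)+I(\widehat G_i)+I(G)^2$. The homomorphism is therefore surjective by \eqref{generation}, and it is bijective because both algebras have dimension $|G|$.
\end{proof}

We turn to the consequences.

\begin{proof}[Proof of Corollary~\ref{MIP}]
Suppose that $kG\cong kH=\bigotimes_jkH_j$. Theorem~\ref{main} gives $G=\prod_{j=1}^nK_j$ with $kK_j\cong kH_j$. By Corollary~\ref{indecomposable}, applied to $H_j$ and then to $K_j$, each $K_j$ is nontrivial and directly indecomposable. The Krull--Remak--Schmidt theorem shows that $m=n$ and, after reordering, $G_i\cong K_i$. Hence $kG_i\cong kH_i$. The converse is clear.

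It follows that $G$ is determined by $kG$ if every $G_i$ is determined by $kG_i$. On the other hand, suppose that $kG_i\cong kQ$ with $Q\not\cong G_i$. Replacing $G_i$ by $Q$ yields a group whose group algebra is isomorphic to $kG$. By the Krull--Remak--Schmidt theorem, this group is not isomorphic to $G$.
\end{proof}

\begin{corollary}\label{rings}
Let $R$ be a commutative local ring with residue field of characteristic $p$. Suppose that $RG=A_1\otimes_R\dots\otimes_RA_n$ for $R$-subalgebras $A_i$. Then there is a decomposition $G=\prod_{i=1}^nG_i$ such that each projection $RG\to RG_i$ restricts to an isomorphism $A_i\to RG_i$.
\end{corollary}

\begin{proof}
Applying the augmentation to all factors but the $i$-th shows that $A_i$ is a direct summand of $RG$ as an $R$-module. So $A_i$ is free of finite rank. If $k$ is the residue field, then $kG=\bigotimes_i(k\otimes_RA_i)$. Take the decomposition of $G$ given by Theorem~\ref{main}. Then $A_i\to RG_i$ is a map of free modules of finite rank which is bijective modulo the maximal ideal, and hence it is bijective.
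\end{proof}

\begin{corollary}\label{finite}
Let $\Gamma$ be any finite group, and suppose that $k\Gamma=B\otimes C$ with $B$ local. Then $B\cong kH$ for some direct factor $H$ of the largest $p$-group quotient of $\Gamma$.
\end{corollary}

\begin{proof}
Let $G$ be that quotient, and define $I(\Gamma)$, $I(B)$ and $I(C)$ using the augmentation of $k\Gamma$. The image of $\Gamma$ in $k\Gamma/I(\Gamma)^m$ is a $p$-group, and $I(G)$ is nilpotent. So $k\Gamma/I(\Gamma)^m\cong kG$ for large $m$. Moreover $I(\Gamma)^m=\sum_{a+b=m}I(B)^a\otimes I(C)^b$. As $I(B)$ is nilpotent and the powers of $I(C)$ stabilize, this ideal equals $B\otimes I(C)^m$ for large $m$. Thus $kG\cong B\otimes(C/I(C)^m)$, and Theorem~\ref{main} applies.
\end{proof}

We close with two examples. The first shows that the unit in Theorem~\ref{main}(\ref{main2}) cannot be omitted. Let $G=H\times K$, with $H$ and $K$ nonabelian of order $p^3$, so that $\ZZ(G)=\Phi(G)$. Choose noncommuting elements $x,h\in H$ and a noncentral element $y\in K$, and put
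$$w=1+(h-1)(y-1),\qquad A_1=w^{-1}(kH)w,\qquad A_2=w^{-1}(kK)w.$$
Then $kG=A_1\otimes A_2$. Suppose that $G=G_1\times G_2$ and $kG=A_1\otimes kG_2$. Then $kG_2\subseteq\ZZ(A_1)\otimes A_2$, so $T_{G_2}\subseteq T_{A_2}=T_K$ by Lemma~\ref{center}\ref{center1}. The direct factor $G_2$ is nonabelian, so $T_{G_2}=T_K$, that is, $G_2\ZZ(G)=K\ZZ(G)$. Hence $K$ centralizes $A_1$, and
$$A_1\subseteq kH\otimes\ZZ(kK)\subseteq kH\otimes(k+I(K)^2).$$
This is impossible, because $w^{-1}xw\equiv x+[x,h](y-1)$ modulo $kH\otimes I(K)^2$, while $[x,h]\neq0$ and $y-1\notin I(K)^2$.

The second example shows that Corollary~\ref{indecomposable} fails for the graded algebra $\gr kG=\bigoplus_mI(G)^m/I(G)^{m+1}$. Let $p$ be odd, let $k$ contain $\F_{p^2}$, and let $G$ be the group of upper unitriangular $3\times3$ matrices over $\F_{p^2}$. Since $|G|=p^6$ and $\ZZ(G)=G'$, a nontrivial direct decomposition of $G$ would consist of two nonabelian groups of order $p^3$. But $G$ has no conjugacy class of size $p$, so it is directly indecomposable. By Quillen's theorem \cite{Qui68}, $\gr kG$ is the restricted enveloping algebra of $k\otimes_{\F_p}\mathfrak h$, where $\mathfrak h$ is the Heisenberg Lie algebra over $\F_{p^2}$, regarded over $\F_p$ and given the zero $p$-map. As $k\otimes_{\F_p}\F_{p^2}\cong k\times k$, this Lie algebra is the direct sum of two Heisenberg Lie algebras over $k$. Thus $\gr kG$ is a tensor product of two algebras of dimension $p^3$, whereas $kG$ has no nontrivial tensor factorization.

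\end{document}
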